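\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sre}{\mathit{SRE}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ch}{\mathsf{Ch}}

\title{String Representation Based on Occurrence Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size $\chi(w)$ of a smallest suffixient set measures the repetitiveness of a string $w$ without reference to any compression scheme.
Shibata and Bannai proved that $\chi$ is reachable: $w$ is the unique solution to a substring equation system (SES) of size $O(\chi(w))$, which can be found in linear time.
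We give a simpler proof with a different system.
We join two occurrences of a substring when they are preceded or followed by the same character, and we write equations only between the resulting connected components.
Uniqueness is then nearly immediate, and one injection shows that there are at most $\chi(w)-1$ equations.
We also shorten the proof that an SES can be converted into a bidirectional macro scheme at most four times as large.
Together, the two arguments give a self-contained proof that $w$ has a bidirectional macro scheme of size $O(\chi(w))$.
\end{abstract}

\section{Introduction}

A repetitiveness measure is \emph{reachable} if every string can be stored in a number of machine words proportional to its value.
Measures defined as the output size of a compressor have this property automatically.
For measures defined by the combinatorics of substrings, reachability can be hard to decide~\cite{Navarro21}.

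A natural way to prove reachability is to describe a string by equalities between its own substrings.
A \emph{bidirectional macro scheme} (BMS)~\cite{StorerS82} does so by cutting the string into phrases, each of which is an explicit character or a copy.
A \emph{substring equation system} (SES) simply lists enough equalities and characters to leave only one solution.
We write $b(w)$ and $s(w)$ for the smallest sizes of a BMS and an SES for $w$.

The measure $\chi$ is the size of a smallest suffixient set~\cite{DepuydtGLMP23}.
Navarro, Romana, and Urbina~\cite{NavarroRU25} conjectured that it is not reachable.
Shibata and Bannai~\cite{ShibataB26} refuted the conjecture by constructing, in linear time over a linearly sortable alphabet, an SES that gives
\[
s(w) \leq \chi(w)+\sigma(w)-1 \leq 2\chi(w),
\]
where $\sigma(w)$ is the number of distinct characters of $w$.

In this paper, we give a simpler proof of this theorem with the same size bound and running time.
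If two occurrences of a substring can be extended by the same character on one side, then their equality follows from the equality of two longer occurrences.
We therefore write only the equations that cannot be obtained by chaining such extensions.
The resulting system determines $w$ for a reason that does not involve $\chi$, and the measure appears only when we count the equations.
The argument needs no suffixient set, no ordering of prefixes, and no lemma on longest common suffixes.
For binary strings, it also roughly halves the number of equations.

Shibata and Bannai further proved $s(w) \leq b(w) \leq 4s(w)$, and hence $b(w) \in O(\chi(w))$.
We give a shorter proof of this result as well.
We do not revisit their separate result on the hardness of computing $s(w)$.

\subsection*{Related Work}
The closest proof of reachability is that of Shibata and Bannai~\cite[Section~4]{ShibataB26}.
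They sort a smallest suffixient set by the colexicographic order of the preceding prefixes and equate the longest common suffixes of neighbors.
They then extend these equalities to all pairs in the set, and transfer them to arbitrary occurrences by an induction that passes through the set.
We keep their downward induction on the length of a substring and their use of one assignment per character, but our choice of equations makes the induction step immediate.
Their algorithm calls a linear-time algorithm for smallest suffixient sets~\cite{CenzatoOP24}, which ours does not need.
Fujimaru et al.~\cite{FujimaruNORRU26} describe an earlier version of that construction, based on a compacted trie, and speed it up for packed strings.
Gawrychowski et al.~\cite{GawrychowskiKRRW20} showed how to solve systems of substring equations in linear time.

Our graph on the occurrences of a substring is a variant of the \emph{extension graph} from combinatorics on words, whose connectivity was studied by Berth\'e et al.~\cite{BertheFDLPRR15}.
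That graph has the left and right neighboring characters as vertices, so an occurrence corresponds to an edge there and to a vertex here.

The idea of turning an SES into a BMS through a product of transpositions is due to Shibata and Bannai~\cite[Section~6]{ShibataB26}, as is the idea of shifting a cycle of equalities by one position.
They first shorten the equations repeatedly until no cycle remains.
They then compute the permutation of each equation explicitly, including the overlapping case, and add up the discontinuities.
We replace these steps with one greedy scan in the manner of Kruskal~\cite{Kruskal56} and a comparison of the resulting product with its own shift.
The connection between trees and products of transpositions is classical~\cite{Denes59}.

\section{Preliminaries}
Let $[n]=\{1,\dots,n\}$, and let $[a,b)$ be the set of integers $i$ with $a \leq i<b$.
Throughout, $w$ is a string of length $n \geq 1$ over an alphabet $\Sigma$ with $|\Sigma| \geq 2$, and $\$$ is a symbol that does not occur in $w$.
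We write $w[i..j]=w[i]\cdots w[j]$ and denote the empty string by $\varepsilon$.

An \emph{occurrence} of a substring $u$ of $w$ is an integer $i \in [n-|u|+1]$ with $w[i..i+|u|-1]=u$.
It is \emph{preceded} by $w[i-1]$ if $i>1$, and it is \emph{followed} by the character at position $i+|u|$ of $w\$$.
The substring $u$ is \emph{right-maximal} if two of its occurrences are followed by different characters.
In this case, $uc$ is a \emph{right extension} for every character $c$ that follows an occurrence of $u$.
We denote the set of right-maximal substrings by $R$, and note that $\varepsilon \in R$.

A right extension is \emph{super-maximal} if no other right extension ends with it.
Nonempty suffixes of right extensions are right extensions.
Hence, a right extension $uc$ fails to be super-maximal exactly when $auc$ is a right extension for some character $a$.
Let $\sre$ be the set of super-maximal right extensions.
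As in~\cite{ShibataB26}, we define $\chi(w)=|\sre|$, which is the size of a smallest suffixient set for $w\$$~\cite{CenzatoOP24,NavarroRU25}.
Every character of $w$ is a right extension and therefore ends some element of $\sre$, so $\sigma(w) \leq \chi(w)$.

A BMS for $w$ partitions $[n]$ into intervals called \emph{phrases}.
A phrase is either a single position whose character is stored explicitly, or a copy of a \emph{source} interval that spells the same string.
Each position of a copy refers to the corresponding position of its source.
The scheme is \emph{valid} if the references lead from every position to an explicit one, and $b(w)$ is the least number of phrases in a valid BMS for $w$.

\section{Substring Equation Systems}
We use the following model from~\cite{ShibataB26}.
\begin{definition}[Substring equation system]
An SES is a triple $(n,\Eq,\Ch)$ that constrains an unknown string $x \in \Sigma^n$.
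An \emph{equation} $(\{i,j\},\ell) \in \Eq$, where $1 \leq i<j \leq n-\ell+1$ and $\ell \geq 1$, requires $x[i..i+\ell-1]=x[j..j+\ell-1]$.
An \emph{assignment} $(p,c) \in \Ch$, where $p \in [n]$ and $c \in \Sigma$, requires $x[p]=c$.
The system has \emph{size} $|\Eq|+|\Ch|$, and it \emph{represents} $w$ if $w$ is its only solution.
\end{definition}
Let $s(w)$ be the least size of an SES representing $w$.
A valid BMS yields an SES with one equation per copy and one assignment per explicit character.
Following the references determines every character of a solution, so $s(w) \leq b(w)$.

\section{Constructing an SES from Occurrence Graphs}
In this section, we define an SES for $w$, prove that it has no other solution, and count its constraints.

For a substring $u$ of $w$, the \emph{occurrence graph} $G_u$ has the occurrences of $u$ as vertices.
Two distinct occurrences are adjacent if they are preceded by the same character or followed by the same character.
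Let $\kappa(u)$ be the number of connected components of $G_u$.

We define $\mathcal{S}=(n,\Eq,\Ch)$ as follows.
\begin{itemize}
\item For each nonempty substring $u$, choose one occurrence from each component of $G_u$.
Put into $\Eq$ the $\kappa(u)-1$ equations of length $|u|$ between the first chosen occurrence and the others.
\item For each distinct character of $w$, put into $\Ch$ the assignment of this character to one of its positions.
\end{itemize}

For example, take the string $w=\texttt{ababbababbbabab}$ from~\cite{ShibataB26}, for which $\chi(w)=5$.
Exactly three nonempty substrings have a disconnected occurrence graph.
\begin{center}
\begin{tabular}{lll}
$u$ & components of $G_u$ & equation \\ \hline
\texttt{bab} & $\{2,7,13\}$, $\{5,11\}$ & $x[2..4]=x[5..7]$ \\
\texttt{ababb} & $\{1\}$, $\{6\}$ & $x[1..5]=x[6..10]$ \\
\texttt{bbabab} & $\{4\}$, $\{10\}$ & $x[4..9]=x[10..15]$
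\end{tabular}
\end{center}
These equations determine $w$ once we assign $x[1]=\texttt{a}$ and $x[2]=\texttt{b}$.

\begin{lemma}\label{lem:unique}
The system $\mathcal{S}$ represents $w$.
\end{lemma}
\begin{proof}
Clearly $w$ is a solution.
Let $x$ be any solution.
Suppose that $x$ spells different strings on two occurrences of some substring $u$ of $w$, and take a longest such $u$.
Two adjacent occurrences of $u$ extend, on the same side, to two occurrences of a longer substring of $w$, so $x$ agrees on them.
Thus, $x$ spells a single string on each component of $G_u$.
The equations for $u$ make these strings equal, a contradiction.
In particular, $w[p]=w[q]$ implies $x[p]=x[q]$, and the assignments give $x=w$.
\end{proof}

We next count the equations.

\begin{lemma}\label{lem:count}
The system $\mathcal{S}$ has at most $\chi(w)-1$ equations.
\end{lemma}
\begin{proof}
If $u \notin R$, then all occurrences of $u$ are followed by the same character, and $\kappa(u)=1$.
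For each $u \in R$ and each component $K$ of $G_u$, pick a character $c$ that follows some occurrence in $K$.
Then $K$ contains all occurrences of $u$ followed by $c$.
\begin{itemize}
\item If $uc$ is super-maximal, charge $(u,K)$ to $uc \in \sre$.
\item Otherwise, $auc$ is a right extension for some character $a$, and we charge $(u,K)$ to $au \in R\setminus\{\varepsilon\}$.
Since $auc$ occurs in $w\$$, the component $K$ contains an occurrence of $u$ preceded by $a$, and hence all of them.
\end{itemize}
In each case, the charged string determines $u$ and $K$.
We thus have an injection into the disjoint union of $\sre$ and $R\setminus\{\varepsilon\}$, and
\[
|\Eq| \leq \sum_{u \in R}\bigl(\kappa(u)-1\bigr) \leq \bigl(\chi(w)+|R|-1\bigr)-|R|=\chi(w)-1. \qedhere
\]
\end{proof}

These two lemmas already show that $\chi$ is reachable.
Adding the construction time gives the full theorem of Shibata and Bannai.

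\begin{theorem}\label{thm:main}
Every nonempty string $w$ is represented by an SES of size at most $\chi(w)+\sigma(w)-1 \leq 2\chi(w)$.
Over a linearly sortable alphabet, such an SES can be constructed in $O(|w|)$ time.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:unique} and~\ref{lem:count} and $|\Ch|=\sigma(w) \leq \chi(w)$.

For the second, rename the characters of $w\$$ to integers in $[n+1]$ by sorting.
The suffix tree of such a string, with its suffix links, can be built in $O(n)$ time~\cite{Farach97}.
Its internal nodes are the strings in $R$, and the suffix link of a node $au$ points to $u$.
Each character $c$ following $u$ corresponds to an edge leaving $u$.
The leaves below this edge are the occurrences of $u$ followed by $c$, and they form a clique of $G_u$.
We store one such leaf with every edge in one traversal.

The cliques for $c \neq c'$ are joined in $G_u$ exactly when both $c$ and $c'$ follow some $au$, which is then an internal node.
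For each $u \in R$, we therefore form a bipartite graph on the characters following $u$ and the internal nodes $au$ that link to $u$, joining each $au$ to the characters that follow it.
Its components correspond to those of $G_u$.
Each edge of the suffix tree contributes one vertex and at most one edge to these graphs, and each internal node contributes at most one vertex.
Using one array indexed by characters, reused for every $u$, we build all these graphs and find their components in $O(n)$ total time.
The stored leaves supply one occurrence per component, and those on the edges leaving the root supply the assignments.
\end{proof}

The following refinement is not needed elsewhere.
\begin{observation}
If $\sigma(w) \leq 2$, then $\mathcal{S}$ has at most $(\chi(w)+1)/2$ equations.
\end{observation}
Indeed, let $u$ be nonempty with $\kappa(u) \geq 2$.
If all occurrences in some component of $G_u$ are followed by $c$, then $uc \in \sre$.
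Thus, if exactly two characters follow $u$, then $u$ contributes one equation and two elements of $\sre$.
If three characters follow $u$, then it contributes one equation and one element, or two equations and three elements.
In this case, $u$ is a suffix of $w$, and no $au$ is followed by all three characters because $G_u$ is disconnected.
So $u$ is the longest suffix of $w$ followed by all three characters, and this case arises at most once.

\section{Converting an SES into a BMS}
In this section, we give a short proof of the following theorem, which is also due to Shibata and Bannai.

\begin{theorem}\label{thm:bms}
From any SES $(n,\Eq,\Ch)$ representing a nonempty string $w$, we can construct a valid BMS for $w$ with at most $4|\Eq|+2|\Ch|+1 \leq 4(|\Eq|+|\Ch|)$ phrases.
\end{theorem}
It follows that $s(w) \leq b(w) \leq 4s(w)$.
Applying the theorem to $\mathcal{S}$ gives $b(w) \leq 4\chi(w)+2\sigma(w)-3 \leq 6\chi(w)$.

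Write the equations as $(\{i_k,j_k\},\ell_k)$ for $k \in [m]$, where $m=|\Eq|$.
For every integer $h$, let $\tau_{k,h}$ be the transposition of $\mathbb{Z}$ that exchanges $i_k+h$ and $j_k+h$.
When $h \in [0,\ell_k)$, we regard the pair $(k,h)$ as an \emph{edge} between these two positions and call $h$ its \emph{offset}.
We order all pairs $(k,h)$ by decreasing $h$, breaking ties by increasing $k$.
Adding the same integer to all offsets preserves this order.

Start with the identity permutation $\pi$ of $\mathbb{Z}$ and scan the edges in order.
If the endpoints of $(k,h)$ lie in different cycles of $\pi$, \emph{accept} the edge and replace $\pi$ with $\pi\circ\tau_{k,h}$.
This merges the two cycles and leaves the others unchanged.
Otherwise, \emph{reject} the edge.
At every moment, the cycles of $\pi$ are therefore the connected components of the graph formed by the edges scanned so far.
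From now on, $\pi$ denotes the final permutation.

\begin{lemma}\label{lem:breaks}
There are at most $4m$ integers $p$ with $\pi(p+1) \neq \pi(p)+1$.
\end{lemma}
\begin{proof}
Suppose that an edge $(k,h)$ with $h \geq 1$ is rejected.
Its endpoints are joined by a path of earlier edges, all with offsets at least $h$.
Decreasing these offsets by one gives a path of edges that precede $(k,h-1)$ and join its endpoints, so $(k,h-1)$ is rejected too.
Hence, the accepted offsets of the $k$-th equation form a possibly empty interval $[h_k,\ell_k)$.

Let $\pi'$ be the product obtained from $\pi$ by replacing every factor $\tau_{k,h}$ with $\tau_{k,h+1}$.
Then $\pi'(p+1)=\pi(p)+1$ for every $p$.
Both products list their factors in the fixed order, with offsets in $[h_k,\ell_k)$ for $\pi$ and in $[h_k+1,\ell_k+1)$ for $\pi'$.
So we can turn $\pi$ into $\pi'$ by deleting at most one factor and inserting at most one factor per equation.
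Each such operation changes exactly two values, because $\alpha\circ\tau\circ\beta$ and $\alpha\circ\beta$ differ at exactly two arguments for any permutations $\alpha,\beta$ and any transposition $\tau$.
Thus, $\pi(p+1) \neq \pi'(p+1)$ for at most $4m$ integers $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bms}]
The cycles of $\pi$ in $[n]$ are the connected components of the graph of all edges, so $w$ is constant on each of them.
Each of these cycles contains a position assigned by $\Ch$, since otherwise changing its character would give a second solution.
In particular, $|\Ch| \geq 1$.

Cut $w$ on both sides of every assigned position and after every $p \in [n-1]$ with $\pi(p+1) \neq \pi(p)+1$.
By Lemma~\ref{lem:breaks}, this gives at most $4m+2|\Ch|+1 \leq 4(m+|\Ch|)$ phrases.
Store the assigned positions explicitly.
On every other phrase, $\pi$ is a translation that preserves characters, so we take the image of the phrase as its source.
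The references then follow the cycles of $\pi$ until they reach an assigned position, and the scheme is valid.
\end{proof}

\section*{AI Usage Disclosure}
The proofs and the text of this paper were produced by an AI system, Claude.

\end{document}
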